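\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Tangent cones of common nodal surfaces of Laplace eigenfunctions and injectivity sets for spherical means in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agranovsky proved that ruled common nodal surfaces of Paley--Wiener families of Laplace eigenfunctions in $\R^3$ are unions of cones. We study these surfaces without assuming that they are ruled. Let $c$ be the center of the smallest ball containing the support of the generating distribution. We prove that every irreducible component of the common nodal surface either is a plane through $c$, or is singular at $c$ with a tangent cone which is not a union of planes. This contains the theorem on ruled surfaces and extends it to surfaces swept out by arbitrary analytic curves. It also shows that every properly immersed common nodal surface is a Coxeter system of planes. The cone conjecture of Agranovsky and Quinto in $\R^3$ is proved whenever the support touches its circumscribed sphere in a totally disconnected set, or in a set containing two opposite points. No regularity of the support is needed. The general case of the conjecture remains open.
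\end{abstract}

\section{Introduction}

Any small piece of an analytic surface is nodal for some local solution of the Helmholtz equation. Much more rigidity is expected of a surface on which all spectral projections of a compactly supported function vanish. These are also the surfaces from which the function cannot be detected by its spherical means.

Agranovsky and Quinto \cite{AQ1} proved that in the plane the corresponding curves are Coxeter systems of lines. They conjectured that in higher dimensions one gets cones lying in zero sets of homogeneous harmonic polynomials. Agranovsky \cite{A} obtained the conical structure for analytically ruled surfaces in $\R^3$ without parallel rulings. The rulings are used there twice: they provide an extremal pair of points, and they restrict the singularities which can occur at those points.

In this article no rulings are assumed. We show that the global shape of the surface is controlled by its germ at one point, the circumcenter of the support. If the tangent cone at that point consists of planes, then the whole surface consists of these planes. For an irreducible ruled surface the only alternative is that all the rulings pass through the point, so that the main theorem of \cite{A} becomes a special case.

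We do not prove the conjecture in full. Some curved tangent cones are treated as well, and the remaining case is described in Section \ref{S:concl}.

\section{Content}
\begin{itemize}
\item Sections \ref{S:main}--\ref{S:strategy}: main results, background, strategy of the proof.
\item Section \ref{S:prelim}: preliminary observations.
\item Section \ref{S:real}: real zeros on lines through farthest points.
\item Section \ref{S:structure}: the structure of the surface near the circumcenter.
\item Section \ref{S:lines}: lines joining the circumcenter to the contact set.
\item Sections \ref{S:flat}, \ref{S:curved}: proofs of the main results.
\item Section \ref{S:concl}: concluding remarks.
\end{itemize}

\section{Main results}\label{S:main}

\subsection{Nodal surfaces version}

Throughout, $f$ is a nonzero compactly supported distribution in $\R^3$. Put
$$\varphi_\lambda=f*\frac{\sin\lambda|X|}{\lambda|X|},\qquad N_f=\bigcap_{\lambda>0}\varphi_\lambda^{-1}(0).$$
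Then $\Delta\varphi_\lambda=-\lambda^2\varphi_\lambda$. Up to normalization, the families obtained in this way are the Paley--Wiener families of eigenfunctions; see \cite{S}, \cite{A}.

Expansion in powers of $\lambda$ shows that $N_f$ is the set of common real zeros of the polynomials $Q_k=|X|^{2k}*f$, $k\ge0$. Let $Q_f$ be the greatest common divisor of their real and imaginary parts. Then $N_f$ is the union of $S_f=Q_f^{-1}(0)\subset\R^3$ and an algebraic set of dimension at most one.

\begin{Definition}
A {\bf nodal surface} of $f$ is a set $S=Q^{-1}(0)$, where $Q$ is a nonconstant real divisor of $Q_f$. It is {\bf irreducible} if $Q$ is irreducible.
\end{Definition}

Let $\overline B(c,R)$ be the smallest closed ball containing $\supp f$. We call $c$ the {\bf circumcenter}, and $\supp f\cap\{|X-c|=R\}$ the {\bf contact set}. For a nodal surface we write
\begin{equation}\label{E:expand}
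Q(c+X)=P(X)+P_1(X)+\dots,\qquad m=\deg Q,
\end{equation}
where $P\ne0$ is homogeneous of degree $d$, $P_1$ is homogeneous of degree $d+1$, and so on. The {\bf tangent cone} of $S$ at $c$ is $c+P^{-1}(0)$.

A {\bf harmonic cone} with vertex $c$ is a union of lines through $c$ which lies in $c+h^{-1}(0)$ for a nonzero homogeneous harmonic polynomial $h$. A {\bf Coxeter system} is a finite union of planes with a common point, invariant under the reflection in each of them.

\begin{Theorem}\label{T:main}
Every nodal surface $S$ contains $c$. If the tangent cone of $S$ at $c$ is a union of planes, then $S$ coincides with this tangent cone. If in addition $S=S_f$, then $S$ is a Coxeter system.
\end{Theorem}

Thus all non-planar components of $S_f$ are singular at the same point, and have curved tangent cones there. In particular, the straight lines of \cite{A} can be replaced by arbitrary curves.

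\begin{Theorem}\label{T:curves}
Let $S$ be an irreducible nodal surface which is not a plane.
\begin{enumerate}
\item Let $u_1,\dots,u_N:(-1,1)^2\to\R^3$ be real analytic maps with $\partial_\sigma u_j(t,\sigma)\neq0$ everywhere. Suppose that their images of some compact subset of $(-1,1)^2$ cover a neighborhood of $c$ in $S$. Then, for some $j$ and infinitely many $t$, the curve $u_j(t,\cdot)$ passes through $c$.
\item If $S$ contains infinitely many lines, then it is a harmonic cone with vertex $c$.
\end{enumerate}
\end{Theorem}

The next statement was proved in \cite{A} for ruled surfaces.

\begin{Theorem}\label{T:immersed}
Suppose that a nodal surface $S$ is a properly immersed $C^1$ surface or, more generally, that its germ at $c$ is a finite union of germs of $C^1$ surfaces. Then $S$ is a union of planes through $c$. If $S=S_f$, then it is a Coxeter system.
\end{Theorem}

In the following theorem nothing is assumed about the surface.

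\begin{Theorem}\label{T:support}
Suppose that $\supp f$ is not a single point and $S_f\ne\emptyset$.
\begin{enumerate}
\item If the contact set is totally disconnected, for instance finite, then $S_f$ is a Coxeter system.
\item If the contact set contains two opposite points, that is, if $\supp f$ has diameter $2R$, then $S_f$ is a harmonic cone with vertex $c$.
\end{enumerate}
\end{Theorem}

The last result allows curved tangent cones.

\begin{Theorem}\label{T:curved}
A nodal surface is a harmonic cone with vertex $c$ in each of the following cases:
\begin{enumerate}
\item $P$ divides $P_1$ in (\ref{E:expand});
\item the harmonic polynomials divisible by $P$ form a one-dimensional space.
\end{enumerate}
\end{Theorem}

\subsection{Injectivity sets version}

A set $A\subset\R^3$ is an {\bf injectivity set} if zero is the only compactly supported distribution whose means over all spheres centered on $A$ vanish. The means of $f$ over all spheres centered at $X$ vanish exactly when $X\in N_f$ \cite{AQ1}, \cite{A}. If a two-dimensional piece of an irreducible algebraic surface lies in $N_f$, then the defining polynomial divides $Q_f$. Hence Theorem \ref{T:main} gives:

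\begin{Theorem}
Let $S\subset\R^3$ be an irreducible algebraic surface, not a plane, whose tangent cone at every real point is a union of planes. Then every two-dimensional piece of $S$ is an injectivity set.
\end{Theorem}

An example is the zero set of the harmonic polynomial $x_1^2-x_2^2+x_3(x_1^3-3x_1x_2^2)$. It is not ruled, and it crosses itself along the $x_3$-axis.

\section{Background}

In our notation, the conjecture of \cite{AQ1} in $\R^3$ reads as follows.

\begin{Conjecture}\label{C:AQ}
The set $S_f$ is empty or is a harmonic cone.
\end{Conjecture}

Conical injectivity sets were characterized in \cite{AVZ}. The conjecture was proved for finitely supported distributions in \cite{AQ2}. In \cite{AK} and \cite{AQ3} the distance to the support was used to restrict the geometry of $S_f$; in particular, convexity of the support forces $S_f$ to be ruled. The closest predecessor of this article is the following result.

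\begin{Theorem}[\cite{A}]
If an irreducible real analytically ruled surface with a closed base curve and without parallel rulings is contained in $N_f$, then it is a harmonic cone.
\end{Theorem}

For unions of such surfaces, \cite{A} gives a union of cones with possibly different vertices. By Theorem \ref{T:curves}(2) the conditions on the base curve and on parallel rulings can be dropped, and $c$ is a vertex of each of the cones.

We use one result of analytic microlocal analysis. It goes back to \cite{AQ1} and \cite{LQ}; in this form it is contained in the local symmetry theorem stated in \cite{A}.

\begin{Theorem}\label{T:mirror}
Let $f$ be continuous with compact support, let $A\subset N_f$ be a piece of a regular real analytic surface, and let $a\in A$. If $Y$ is a point of $\supp f$ farthest from $a$, then the mirror image of $Y$ in the tangent plane $T_aA$ belongs to $\supp f$.
\end{Theorem}

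\section{The strategy of the proof}\label{S:strategy}

The surface is a cone with vertex $c$ exactly when $m=d$. We prove this equality in four steps.

{\bf Step 1.} Join a point outside $S$ to a farthest point of $\supp f$. The complexified line meets the complex surface $Q=0$ in $m$ points, and all of them are real and lie on the joining segment (Theorem \ref{T:real}).

{\bf Step 2.} It follows that the singular lines of the tangent cone persist as singular curves of $S$. If the tangent cone consists of planes, then $S$ consists near $c$ of analytic sheets. By Theorem \ref{T:mirror}, the contact set is then invariant under a reflection group.

{\bf Step 3.} On a line from $c$ to a contact point, the $m-d$ zeros of $Q$ other than $c$ lie on one side of $c$. This gives a one-sided bound for $P_1/P$. The main difficulty is that the line may lie in $S$, even in its singular set, and that the support has no regularity. Proposition \ref{P:key} gives a form of the bound which holds in all cases.

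{\bf Step 4.} The average of $P_1/P$ over the reflection group is a linear function. If $m>d$, the bound puts the contact set in an open hemisphere, which is impossible for the smallest enclosing ball.

\section{Preliminary observations}\label{S:prelim}

\subsection{Harmonic divisors}

A real polynomial is a {\bf harmonic divisor} if it divides a nonzero harmonic polynomial. The following facts are known \cite{LP}, \cite{AQ1}, \cite{A}. The $Q_k$ are not all zero and $\Delta Q_k=2k(2k+1)Q_{k-1}$, so the first nonzero one is harmonic. Hence $Q$ divides a real harmonic polynomial $H\neq0$. The highest form of a harmonic divisor and its lowest form at any point divide homogeneous harmonic polynomials. In particular, if $m=d$, then $S$ is a harmonic cone.

By the Brelot--Choquet theorem \cite{BC}, every nonconstant real factor of a harmonic divisor changes sign. So a harmonic divisor is square-free, and its irreducible real factors remain irreducible over $\C$. For an entire function $g$, the convolution $g(|X|^2)*f$ is a series in the $Q_k$. It is therefore an entire function divisible by $Q$.

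\begin{Lemma}\label{L:directions}
If all limits of $(X-c)/|X-c|$, as $X\to c$ in $S$, lie in finitely many planes, then $P$ is a constant times a product of distinct real linear forms.
\end{Lemma}

\begin{proof}
Let $g$ be an irreducible factor of $P$. Then $P$ changes sign across a two-dimensional piece of $g^{-1}(0)$, so the directions of this piece are among the limits. Hence $g$ is linear.
\end{proof}

\begin{Lemma}\label{L:plane}
Let $p$ be a harmonic divisor in $\R^2$ of degree $\mu\ge1$. The curve $p^{-1}(0)$ has $2\mu$ ends, with distinct asymptotic directions. Suppose that $p$ is not homogeneous about any point. Then the curve is disconnected or has two singular points, and some two components of its complement have disjoint closures.
\end{Lemma}

\begin{proof}
A homogeneous harmonic divisor in two variables is a product of distinct real linear forms. This gives the statement on the ends, and shows that $2\nu$ arcs issue from a zero of multiplicity $\nu$. By the maximum principle the curve contains no cycles. If it is connected and has at most one singular point, then it is a star with $2\mu$ rays. The center then has multiplicity $\mu$, and $p$ is homogeneous about it.

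Otherwise the curve contains two disjoint arcs, each going to infinity in both directions. Indeed, one can take them in different components, or through two singular points, avoiding the path which joins these points. The two arcs cut the plane into three parts, and the outer two have disjoint closures.
\end{proof}

\subsection{The farthest distance}

From now on $c=0$. Put
$$\rho(X)=\max_{Y\in\supp f}|X-Y|.$$
Convolve $f$ with a smooth radial function whose support is the unit ball. Then $Q$ still divides all the $Q_k$. By the theorem of supports \cite[Theorem 4.3.3]{Ho}, $\rho$ is replaced by $\rho+1$. The circumcenter does not change, and if $R>0$, the contact set is only dilated. So we assume that $f\in C_c^\infty(\R^3)$ and $R>0$.

Let $E(X)$ be the set of unit vectors $(X-Y)/\rho(X)$, where $Y$ runs over the points of $\supp f$ farthest from $X$. The map $X\mapsto E(X)$ has a closed graph. The function $\rho$ is convex, with subdifferential $\conv E(X)$, and $\rho^2-|X|^2$ is convex as well, being a supremum of affine functions. We write $E=E(0)$, so that the contact set is $-RE$. Since $\rho$ is minimal at $0$,
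\begin{equation}\label{E:hull}
0\in\conv E.
\end{equation}
Convexity also gives
\begin{equation}\label{E:monot}
\omega\cdot X\ge\rho(X)-R\ge e\cdot X\qquad(\omega\in E(X),\ e\in E).
\end{equation}

\section{Real zeros on lines through farthest points}\label{S:real}

\begin{Theorem}\label{T:real}
Let $Q(X)\ne0$ and $\omega\in E(X)$. Then
$$Q(X+t\omega)=Q(X)\prod_{j=1}^m\Bigl(1+\frac t{t_j}\Bigr),\qquad 0<t_j\le\rho(X).$$
\end{Theorem}

In the proof of this theorem only, we place the origin at the farthest point in question. Then $X=r\omega$ with $r=\rho(X)$, $0\in\supp f$, and $|Y|^2\le2r\,\omega\cdot Y$ on $\supp f$. The dot denotes the bilinear product, also in $\C^3$. Consider the entire function
$$F(\zeta,s)=\int e^{s|Y|^2-2\zeta\cdot Y}f(Y)\,dY,\qquad \zeta\in\C^3,\ s\in\C.$$
It satisfies $4\partial_sF=\Delta_\zeta F$. Since $F(sZ,s)=e^{-sZ\cdot Z}\sum_k s^kQ_k(Z)/k!$, we have
\begin{equation}\label{E:vanish}
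F(\zeta,s)=0\quad\text{if } s\ne0 \text{ and } Q(\zeta/s)=0.
\end{equation}
Let $\mathcal T=\{(\sigma,s)\in\C^2:\re\sigma>0,\ \re(\sigma-rs)>0\}$. For $(\sigma,s)\in\mathcal T$ and $Y\in\supp f$,
\begin{equation}\label{E:gauss}
\re\,(s|Y|^2-2\sigma\,\omega\cdot Y)\le-r^{-1}\re(\sigma-rs)\,|Y|^2.
\end{equation}

\subsection{Two lemmas}

The first lemma is a variant of the Plancherel--P\'olya theorem on the indicator of a Fourier--Laplace transform.

\begin{Lemma}\label{L:lower}
Let $(\sigma_0,s_0)\in\mathcal T$. There are $\lambda_k\to+\infty$ and $(\zeta_k,s_k)\to(\sigma_0\omega,s_0)$ such that $\lambda_k^{-1}\log|F(\lambda_k\zeta_k,\lambda_ks_k)|\to0$.
\end{Lemma}

\begin{proof}
The function
$$\Psi(\theta)=\limsup_{\lambda\to+\infty,\ \theta'\to\theta}\lambda^{-1}\log|F(\lambda\theta')|,\qquad\theta\in\C^4,$$
is plurisubharmonic or identically $-\infty$. By (\ref{E:gauss}), $\Psi(\sigma\omega,s)\le0$ on the connected set $\mathcal T$. By the maximum principle it suffices to show that $\Psi(\omega,0)=0$.

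Suppose that $\Psi(\omega,0)<0$. Cauchy's estimates give an $\eps>0$ such that
$$\int Y^\alpha f(Y)e^{-2\lambda\omega\cdot Y}dY=O(e^{-2\eps\lambda})$$
for every multi-index $\alpha$. The left side is the Laplace transform of the compactly supported function $p\mapsto\int_{\omega\cdot Y=p}Y^\alpha f$, which therefore vanishes for $p<\eps$. As $\alpha$ is arbitrary, $f=0$ for $\omega\cdot Y<\eps$. This contradicts $0\in\supp f$.
\end{proof}

\begin{Lemma}\label{L:heat}
Let $A,\lambda>0$, and let $v(w,t)$ be an entire solution of $4\lambda\partial_tv=\Delta_wv$ on $\C^3\times\C$. Suppose that $v(0,0)=1$ and $|v(w,0)|\le e^{A\lambda|w|^2}$. Then $v(0,t)\neq0$ for $|t|\le1/(10A)$.
\end{Lemma}

\begin{proof}
For a real unit vector $\theta$, Cauchy's estimate on the circle of radius $(j/A\lambda)^{1/2}$ gives $|(\theta\cdot\nabla)^{2j}v(0,0)|\le j!\,(2eA\lambda)^j$. The mean of $(\theta\cdot\nabla)^{2j}$ over the sphere is $\Delta^j/(2j+1)$. Hence $|\Delta^jv(0,0)|\le j!\,(6eA\lambda)^j$, and
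$$|v(0,t)-1|\le\sum_{j\ge1}\frac{|t|^j\,|\Delta^jv(0,0)|}{j!\,(4\lambda)^j}\le\sum_{j\ge1}\Bigl(\frac{3e}{20}\Bigr)^j<1.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{T:real}}

{\bf Location of the zeros.} Let $\tau\in\C\setminus[0,r]$. We show that $Q(\tau\omega)\ne0$. The numbers $\tau$ and $\tau-r$ lie in one open half-plane bounded by a line through $0$. So there is $s_0\ne0$ with $(s_0\tau,s_0)\in\mathcal T$. Put $\zeta_0=s_0\tau\omega$. By (\ref{E:gauss}) there is $A>0$ such that
$$|F(\lambda(\zeta_0+w),\lambda s)|\le\|f\|_{L^1}\,e^{A\lambda|w|^2/2}$$
for all $w\in\C^3$, $\lambda>0$ and $s$ near $s_0$.

Take $\lambda_k,s_k$ from Lemma \ref{L:lower}, and let $w_k$ be a maximum point of
$$w\mapsto|F(\lambda_k(\zeta_0+w),\lambda_ks_k)|\,e^{-A\lambda_k|w|^2}.$$
By the lemma the maximum is at least $e^{-o(\lambda_k)}$, so $w_k\to0$. Put $b_k=A\overline{w}_k$ and
$$U_k(w,t)=F\bigl(\lambda_k(\zeta_0+w_k+w),\lambda_k(s_k+t)\bigr).$$
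Define $v_k$ by the Galilean transformation
$$U_k(w,t)=U_k(0,0)\,e^{\lambda_k(2b_k\cdot w+t\,b_k\cdot b_k)}\,v_k(w+tb_k,t).$$
Both $U_k$ and $v_k$ solve $4\lambda_k\partial_tv=\Delta v$. The choice of $w_k$ means that $|v_k(w,0)|\le e^{A\lambda_k|w|^2}$. By Lemma \ref{L:heat}, $U_k(-tb_k,t)\ne0$ for $|t|\le1/(10A)$. Hence, by (\ref{E:vanish}), the functions
$$t\mapsto Q\Bigl(\frac{\zeta_0+w_k-tb_k}{s_k+t}\Bigr)$$
have no zeros in a fixed disc about $0$. They converge to $Q(s_0\tau\omega/(s_0+t))$, which is not identically zero since $Q(r\omega)\ne0$. By Hurwitz's theorem $Q(\tau\omega)\neq0$. Thus all zeros of $t\mapsto Q(X+t\omega)$ lie in $[-\rho(X),0)$.

{\bf The degree.} It remains to show that $Q^{\rm top}(\omega)\ne0$, where $Q^{\rm top}$ is the highest form of $Q$. For $X'=X+\omega$ we have $\rho(X')=r+1$, $E(X')=\{\omega\}$ and $Q(X')\ne0$. The set $L=\{\rho=r+1\}$ is a closed convex surface. Let $X_1,X_2\in L$ and $\omega_i\in E(X_i)$. The point $X_1-(r+1)\omega_1\in\supp f$ is within distance $r+1$ of $X_2$, and the same holds with the indices exchanged. Squaring and adding the two inequalities, we get
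$$|X_1-X_2|^2\le(r+1)(X_1-X_2)\cdot(\omega_1-\omega_2).$$
So the points $X_1\in L$ for which $E(X_1)$ meets $\{Q^{\rm top}=0\}$ form a Lipschitz image of a set of dimension at most one. Hence there are $X_k\to X'$ in $L$ and $\omega_k\in E(X_k)$ with $Q^{\rm top}(\omega_k)\ne0$. By the first part of the proof, $|Q(X_k)|\le(r+1)^m|Q^{\rm top}(\omega_k)|$. Since $\omega_k\to\omega$, it follows that $Q^{\rm top}(\omega)\neq0$. \qed

\subsection{Passing to limits}

We say that a nonzero polynomial in $t$ has {\bf only negative zeros} if all its complex zeros, if any, are real and negative. By Hurwitz's theorem this property passes to limits which do not vanish at $t=0$.

\begin{Definition}
Let $g\neq0$ be a real polynomial and $\psi$ a convex Lipschitz function on $\R^n$. The pair $(g,\psi)$ is {\bf admissible} if $t\mapsto g(x+t\nabla\psi(x))$ has only negative zeros for almost every $x$.
\end{Definition}

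The pair $(Q,\rho)$ is admissible. Admissibility is preserved by translations, by rescalings, and by passing to a real factor of $g$. It is also preserved under locally uniform limits with nonzero limit polynomial, since gradients of convex functions converge almost everywhere.

A {\bf limiting gradient} of $\psi$ at $x$ is a limit of $\nabla\psi(x_k)$ with $x_k\to x$. The points $x_k$ can be taken in any set of full measure, and $\partial\psi(x)$ is the convex hull of the limiting gradients. The gradient flow $\dot x\in-\partial\psi(x)$ exists for all positive times and does not increase distances. It strictly decreases $\psi$ unless it starts at a minimum point \cite{Br}.

\begin{Lemma}\label{L:flow}
Let $(g,\psi)$ be admissible. If $g(x)\ne0$ and $\eta$ is a limiting gradient at $x$, then $g(x+t\eta)$ has only negative zeros. The gradient flow of $\psi$ maps $g^{-1}(0)$ into itself.
\end{Lemma}

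\begin{proof}
The first assertion follows by passing to the limit. It implies $\eta\cdot\nabla g(x)/g(x)\ge0$, and by linearity this holds for all $\eta\in\partial\psi(x)$. So $|g|$ does not increase along the flow.
\end{proof}

\section{The structure of the surface near the circumcenter}\label{S:structure}

Given a unit vector $e$, we use orthonormal coordinates $X=(x,z)\in\R^2\times\R$ with $e=(0,1)$. Let $\mu$ be the order of vanishing of $P$ at $e$. Then
$$P(x,1)=p_\mu(x)+O(|x|^{\mu+1}),$$
where $p_\mu$ is a product of $\mu$ distinct real linear forms.

\begin{Proposition}\label{P:curve}
\begin{enumerate}
\item If $e\in E$, then $Q$ vanishes to order at least $\mu$ along the line $\R e$.
\item If $\mu\ge2$, then $Q$ vanishes to order at least $\mu$ along a real analytic curve $x=\gamma(z)$, defined near $z=0$, with $\gamma(z)=O(z^2)$.
\end{enumerate}
\end{Proposition}

\subsection{Re-scaling}

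We may assume that $\mu\ge1$. If $e\in E$, put $\gamma=0$. If $e\notin E$ and $\mu\ge2$, we choose $\gamma$ as follows. Since $p_\mu$ has two independent linear factors, there are homogeneous constant coefficient operators $D_1,D_2$ of order $\mu-1$ with $D_ip_\mu=x_i$. The polynomial
\begin{equation}\label{E:blowup}
\widehat Q(\xi,z)=z^{-d}Q(z\xi,z)
\end{equation}
equals $P(\xi,1)$ at $z=0$. By the implicit function theorem, the equations $D_1\widehat Q=D_2\widehat Q=0$ define an analytic function $\xi(z)$ with $\xi(0)=0$. Put $\gamma(z)=z\xi(z)$.

In both cases write $Q(\gamma(z)+x,z)=\sum_jq_j(x,z)$, where $q_j$ is homogeneous of degree $j$ in $x$ and vanishes to order $o_j$ at $z=0$. The lowest form of this function is $P$. Hence $o_j\ge d-j$, with equality for $j=\mu$ and strict inequality for $j<\mu$.

We must prove that $q_j\equiv0$ for all $j<\mu$. Suppose not, and put
$$\alpha=\min_{j<\mu}\frac{o_j-o_\mu}{\mu-j}>1,\qquad D=o_\mu+\alpha\mu.$$
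For $j>\mu$ we have $o_j+\alpha j>D$. Therefore, as $\eps\to+0$,
\begin{equation}\label{E:weighted}
\eps^{-D}Q(\gamma(\eps z)+\eps^\alpha x,\eps z)\to\widetilde p(x,z)
\end{equation}
locally uniformly in $\C^3$. Here $\widetilde p$ is a polynomial, $\widetilde p(x,z)=z^Dp(x/z^\alpha)$ for $z>0$, and $p$ is a {\it nonhomogeneous} polynomial with highest form $p_\mu$.

The polynomial $p$ is a harmonic divisor in $\R^2$. Indeed, the same rescaling of $H$, with the appropriate power of $\eps$, has a nonzero weighted homogeneous limit divisible by $\widetilde p$. In the new variables $\eps^{2\alpha}\Delta$ becomes
$$\Delta_x+\bigl(\eps^{\alpha-1}\partial_z-\gamma'(\eps z)\cdot\nabla_x\bigr)^2,$$
so this limit is harmonic in $x$.

\subsection{The case $e\in E$}

Let $p(x)\ne0$, $X=(\eps^\alpha x,\eps)$ and $\omega=(\omega',\omega_3)\in E(X)$. By (\ref{E:monot}), $\omega\cdot X\ge\eps$, that is,
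$$\tfrac12|\omega-e|^2=1-\omega_3\le\eps^{\alpha-1}\omega'\cdot x.$$
Hence $|\omega-e|\le2\eps^{\alpha-1}|x|$, and $\eps^{1-\alpha}\omega'$ has a limit $\eta$ along a sequence $\eps\to0$. Apply Theorem \ref{T:real} and (\ref{E:weighted}) to $Q(X+\eps t\omega)$. We find that $\widetilde p(x+t\eta,1+t)$ has only negative zeros. So the path
$$t\mapsto\frac{x+t\eta}{(1+t)^\alpha},\qquad t\ge0,$$
starts at $x$, avoids $p^{-1}(0)$ and tends to $0$. Thus $0$ lies in the closure of every component of $\{p\neq0\}$. By Lemma \ref{L:plane}, $p^{-1}(0)$ consists of $\mu$ concurrent lines, and then all of them pass through $0$. So $p$ is homogeneous, a contradiction.

\subsection{The case $e\notin E$, $\mu\ge2$}

By the choice of $\gamma$ we have $D_ip(0)=0$. If $p(x)=p_\mu(x-x_0)$, this forces $x_0=0$. Hence $p$ is not homogeneous about any point.

Now we rescale isotropically about $X_\eps=(\gamma(\eps),\eps)$. By (\ref{E:weighted}), $\eps^{-D}Q(X_\eps+\eps^\alpha(x,z))\to p(x)$. Along a sequence, the functions $\eps^{-\alpha}\bigl(\rho(X_\eps+\eps^\alpha X)-\rho(X_\eps)\bigr)$ converge to a convex function. Almost everywhere its gradient is a limit of gradients of $\rho$ at points which tend to $0$ in the direction $e$. By (\ref{E:monot}), such a limit is a point of $E$ at which $\omega\cdot e$ attains its maximum $\kappa$ over $E$. Here $0\le\kappa<1$, by (\ref{E:hull}) and since $e\notin E$. So the limit function is $\kappa z+\psi(x)$, where
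$$|\nabla\psi|=\sqrt{1-\kappa^2}>0\quad\text{almost everywhere},$$
and $(p,\psi)$ is an admissible pair in $\R^2$.

We claim that $\psi$ has two distinct minimum points. By Lemma \ref{L:plane} there are two cases.

Suppose first that $p^{-1}(0)$ has two connected components $Z_1,Z_2$. Their ends have distinct directions, so the closest pairs $(a,b)\in Z_1\times Z_2$ form a nonempty compact set. By Lemma \ref{L:flow}, the gradient flow maps this set into itself. If $(a,b)$ minimizes $\psi(a)+\psi(b)$ on it, then the flow cannot decrease $\psi(a)$ or $\psi(b)$. So $a$ and $b$ are minimum points.

Suppose next that $p^{-1}(0)$ has two singular points. We show that any singular point $a$ is a minimum point. Let $\psi_a$ be the support function of $\partial\psi(a)$, and let $l$ be a linear factor of the lowest form of $p$ at $a$. Rescaling at $a$ shows that $(l,\psi_a)$ is admissible. The flow line of $\psi_a$ from the origin is $-t\eta_0$, where $\eta_0$ is the shortest vector in $\partial\psi(a)$. Hence $l(\eta_0)=0$ by Lemma \ref{L:flow}. There are two independent factors $l$, so $\eta_0=0$. The claim is proved.

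Thus $\psi$ is minimal on a segment $[a,b]$, $a\ne b$. At an interior point of the segment, the limiting gradients are orthogonal to $b-a$, have length $\sqrt{1-\kappa^2}$, and contain $0$ in their convex hull. So they are two opposite vectors $\pm\eta$. If the line through $a,b$ lies in $p^{-1}(0)$, let $g$ be $p$ divided by the equation of this line; otherwise let $g=p$. For all but finitely many $x$ in the segment, $g(x)\neq0$ and both $g(x\pm t\eta)$ have only negative zeros. Then $g(x+t\eta)$ is constant in $t$. It follows that $g$ is a polynomial in $(b-a)\cdot x$. Its highest form is square-free, so $\deg g\le1$. Hence $p^{-1}(0)$ is a pair of perpendicular lines, and $p$ is homogeneous about a point. This contradiction proves Proposition \ref{P:curve}. \qed

\subsection{Analytic sheets}

\begin{Corollary}\label{C:sheets}
Suppose that $P$ is a product of real linear forms, and let $\Pi$ be one of the planes of $P^{-1}(0)$. Then $S$ contains a regular real analytic surface through $0$ with tangent plane $\Pi$. The set $E$ is invariant under the reflection in $\Pi$.
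\end{Corollary}

\begin{proof}
Let $\nu$ be a unit normal to $\Pi$, and let $\Pi_\C$ be the complexified plane. We look for a solution of
\begin{equation}\label{E:graph}
Q(X+\chi(X)\nu)=0,\qquad\chi(X)=O(|X|^2),
\end{equation}
holomorphic for small $X\in\Pi_\C\setminus\{0\}$ whose direction is near a given point of the projective line of $\Pi_\C$.

If the given direction lies on no other plane of $P=0$, then the implicit function theorem, applied to (\ref{E:blowup}) in suitable complex linear coordinates, gives a unique solution. Otherwise the direction is real, and Proposition \ref{P:curve}(2) applies. Choose the coordinates so that $\Pi=\{x_2=0\}$. Then
$$y^{-\mu}\,\widehat Q\bigl(\gamma(z)/z+(y,\sigma y),\,z\bigr)$$
is holomorphic near $y=\sigma=z=0$, vanishes for $\sigma=z=0$, and has a nonzero $\sigma$-derivative at the origin. Solving for $\sigma=\sigma(y,z)=O(z)$, we again obtain a solution of (\ref{E:graph}).

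By uniqueness in the generic directions, these solutions agree on overlaps. The projective line is compact, so they define a holomorphic function in a punctured neighborhood of $0$ in $\Pi_\C$. It extends to $0$ by Hartogs' theorem, and it is real on $\Pi$ by uniqueness. Its graph is the required surface. The last assertion is Theorem \ref{T:mirror} with $a=0$.
\end{proof}

\section{Lines joining the circumcenter to the contact set}\label{S:lines}

Fix $e\in E$ and keep the coordinates $(x,z)$ and the number $\mu\ge0$. In this section the tangent cone is arbitrary. By Proposition \ref{P:curve}(1),
$$Q(x,z)=q(x,z)+O(|x|^{\mu+1}),$$
where the polynomial $q$ is homogeneous of degree $\mu$ in $x$ and vanishes to order exactly $d-\mu$ at $z=0$.

\subsection{Factorization along the line}

\begin{Lemma}\label{L:factor}
We have
\begin{equation}\label{E:factor}
q(x,z)=z^{d-\mu}\,n(z)\prod_{i=1}^\mu a_i(z)\cdot x,
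\end{equation}
where $n\in\R[z]$, $n(0)\ne0$, and each $a_i\in\R[z]^2$ has coprime components.
\end{Lemma}

\begin{proof}
By Gauss's lemma it suffices to split $q$ into linear forms over $\R(z)$. We may assume that $\mu\ge2$.

Let $f_0\neq0$ be the real or the imaginary part of $f$, and let $u=e^{t\Delta}f_0$, $t>0$. Write $u=u_k+u_{k+1}+\dots$, where $u_j$ is homogeneous of degree $j$ in $x$ and $u_k\not\equiv0$. The heat equation gives
\begin{equation}\label{E:recursion}
\Delta_xu_j=(\partial_t-\partial_z^2)u_{j-2}.
\end{equation}
Since $Q$ divides $u$, the form $q$ divides the harmonic form $u_k$. We work on a small rectangle of values $(z,t)$ where neither form is zero, and use polar coordinates $r,\vartheta$ for $x$. The form $q$ has $\mu$ distinct zero lines, at angles $\theta_1(z),\dots,\theta_\mu(z)$. With $\theta=\theta_1$,
$$u_k=a(z,t)\,r^k\sin k(\vartheta-\theta),$$
and the differences $\theta_j-\theta\in\frac\pi k\mathbb Z$ are constant.

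Suppose that $\mu=2$ and that the angle $\beta$ between the lines is not a right angle. Writing $q=Ax_1^2+2Bx_1x_2+Cx_2^2$, we have $4(B^2-AC)=(A+C)^2\tan^2\beta$. The discriminant is a square in $\R[z]$, so $q$ splits.

In the other cases the points $e^{2i\theta_j}$ include three distinct points of the unit circle, or two opposite ones. So there are real constants $c_j$ with
\begin{equation}\label{E:weights}
\sum c_j=1,\qquad\sum c_je^{2i\theta_j}=0.
\end{equation}
We show that $\theta$ is constant. Then $q$ is a polynomial in $z$ times a fixed product of linear forms, and the lemma follows.

By (\ref{E:recursion}), there are complex functions $b_1,b_2$ of $(z,t)$ such that
\begin{align*}
u_{k+1}&=r^{k+1}\re\bigl(b_1e^{ik(\vartheta-\theta)+i\vartheta}\bigr),\\
u_{k+2}&=r^{k+2}\re\bigl(b_2e^{ik(\vartheta-\theta)+2i\vartheta}\bigr)+\frac{r^2}{4(k+1)}(\partial_t-\partial_z^2)u_k.
\end{align*}
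By the implicit function theorem, $S$ contains sheets $\vartheta=\theta_j(z)+\alpha_j(z)r+\beta_j(z)r^2+\dots$, and $u$ vanishes on them. The coefficient of $r^{k+1}$ gives
$$k\alpha_ja+\re(b_1e^{i\theta_j})=0.$$
Since $\mu\ge2$, the ratio $b_1/a$ depends only on $z$. The coefficient of $r^{k+2}$ then gives
$$\frac{k}{2(k+1)}\,\theta'\,\partial_za+\re(b_2e^{2i\theta_j})=g_j(z)\,a,$$
with $g_j$ independent of $t$. By (\ref{E:weights}), $\theta'\partial_za=g(z)a$ for some function $g$.

If $\theta'\not\equiv0$, it follows that on a smaller rectangle $a$ is a function of $z$ times a function of $t$. Then the nonzero functions $z\mapsto(\partial_{x_1}-i\partial_{x_2})^ku(0,z,t)$ are proportional for different $t$. But by the heat kernel formula, each of them is $e^{-z^2/4t}$ times an entire function of exponential type. This is a contradiction, since $e^{\delta z^2}$, $\delta\ne0$, is not a quotient of functions of exponential type.
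\end{proof}

\subsection{The main inequality}

The factors in (\ref{E:factor}) are unique up to order and constants. Define
\begin{equation}\label{E:Lambda}
\Lambda(e)=\frac d{dz}\log\Bigl(|n(z)|\prod_{i=1}^\mu|a_i(z)|\Bigr)\Big|_{z=0}.
\end{equation}

\begin{Proposition}\label{P:key}
For every $e\in E$ we have $\Lambda(e)\ge(m-d)/R$.
\end{Proposition}

\begin{proof}
{\bf A limit near the line.} Fix a small $s>0$ and put $T=R+s$. For $\delta>0$ let
$$\phi_\delta(x)=\frac{\rho(\delta x,s)^2-T^2}{2T\delta^2}.$$
The functions $\phi_\delta-|x|^2/2T$ are convex. Since $-Re\in\supp f\subset\overline B(0,R)$,
$$T\le\rho(\delta x,s)\le R+\sqrt{s^2+\delta^2|x|^2},$$
so the $\phi_\delta$ are locally bounded as $\delta\to0$. Along a sequence they converge to a function $\phi\ge0$ such that $\phi(0)=0$ and $\phi-|x|^2/2T$ is convex. In particular,
\begin{equation}\label{E:strong}
x\cdot\eta\ge|x|^2/T\qquad(\eta\in\partial\phi(x)).
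\end{equation}

Let $\phi$ be differentiable at $x$, let $q(x,s)\neq0$, and let $\omega=(\omega',\omega_3)\in E(\delta x,s)$. By (\ref{E:monot}), $\omega\to e$. The vector $\rho(\delta x,s)\,\omega'/(T\delta)$ is a subgradient of $\phi_\delta$ at $x$, so $\omega'/\delta\to\nabla\phi(x)$. Hence
$$\delta^{-\mu}Q\bigl((\delta x,s)+t\omega\bigr)\to q(x+t\nabla\phi(x),s+t).$$
By Theorem \ref{T:real} the polynomials on the left have $m$ zeros in a bounded interval. So the limit has degree $m$, and all its zeros lie in $[-T,0)$.

Let $k_i=\deg a_i$. Since $\deg q\le m$, we conclude from (\ref{E:factor}) that
\begin{equation}\label{E:degrees}
\deg n+\sum k_i=m-d,
\end{equation}
and that, for almost every $x$, the polynomial $a_i(s+t)\cdot(x+t\nabla\phi(x))$ has $k_i+1$ zeros in $[-T,0)$. All zeros of $n(s+t)$ lie there too, so
\begin{equation}\label{E:n}
(\log|n|)'(s)\ge\deg n/T.
\end{equation}

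{\bf A single factor.} We claim that also
\begin{equation}\label{E:a}
(\log|a_i|)'(s)\ge k_i/T.
\end{equation}
Put $k=k_i$ and $a(t)=a_i(s+t)=(B(t),A(t))$. After a rotation and a normalization, $a(0)=(0,1)$, and the claim is that $A'(0)\ge k/T$.

Choose $x=(x_1,0)\ne0$ such that $\phi(\cdot,0)$ is differentiable at $x_1$. Then $\partial\phi(x)$ is a vertical segment with endpoints $\eta^\pm=(\eta_1,\eta_2^\pm)$, $\eta_2^-\le\eta_2^+$. The endpoint $\eta^\pm$ is the limit of $\nabla\phi$ along sequences which approach $x$ from the direction $\pm(0,1)$. Therefore $\pm a(t)\cdot(x+t\eta^\pm)$ is a limit of polynomials which are positive at $0$ and have $k+1$ zeros in $[-T,0)$. Since it vanishes at $0$,
$$\pm a(t)\cdot(x+t\eta^\pm)=tM_\pm(t),\qquad M_\pm(t)=c_\pm\prod_{j=1}^k(t+t_j^\pm),$$
with $c_\pm\ge0$ and $0\le t_j^\pm\le T$. Thus $M_\pm'(0)\ge kM_\pm(0)/T$, while
$$M_++M_-=(\eta_2^+-\eta_2^-)A.$$
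If $\eta^+\ne\eta^-$, this proves the claim.

If $\eta^+=\eta^-=\eta$, then $c_\pm=0$, so $a(t)$ is orthogonal to $x+t\eta$ for all $t$. The components of $a$ are coprime. Hence either $k=0$ and the claim is trivial, or $k=1$ and $|a(t)|$ is a constant multiple of $|x+t\eta|$. In the latter case $(\log|a|)'(0)=x\cdot\eta/|x|^2\ge1/T$ by (\ref{E:strong}). This proves (\ref{E:a}).

Now add (\ref{E:n}) and (\ref{E:a}), use (\ref{E:degrees}), and let $s\to0$.
\end{proof}

To relate $\Lambda$ to the rational function $W=P_1/P$, expand
$$n(z)\prod a_i(z)\cdot x=p_\mu(x)+z\,p^1(x)+O(z^2).$$
Then $P_1(x,1)=p^1(x)+O(|x|^{\mu+1})$. Hence, for $v\perp e$ with $p_\mu(v)\ne0$,
\begin{equation}\label{E:W}
\lim_{\eps\to0}W(e+\eps v)=\frac{n'(0)}{n(0)}+\sum_{i=1}^\mu\frac{a_i'(0)\cdot v}{a_i(0)\cdot v}.
\end{equation}

\section{Flat tangent cones. Proof of Theorems \ref{T:main}, \ref{T:curves} and \ref{T:immersed}}\label{S:flat}

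\subsection{Proof of Theorem \ref{T:main}}

Suppose that $P$ is a constant times a product of $d\geq0$ real linear forms. We prove that $m=d$. The case $d=0$ then shows that $c\in S$, because $Q$ is not constant.

Let $G$ be the group generated by the reflections in the planes of $P^{-1}(0)$. A nonzero harmonic polynomial divisible by $P$ is odd under each of these reflections. So its zero set contains all $G$-images of the planes. There are finitely many such images, and $G$ acts faithfully on their unit normals. Hence $G$ is finite. By Corollary \ref{C:sheets}, $E$ is $G$-invariant. Consider
$$\ell=\frac1{|G|}\sum_{g\in G}W\circ g.$$
This is a $G$-invariant rational function, homogeneous of degree one. It has at most simple poles, and only along mirrors of $G$. A function which is even with respect to a plane cannot have a simple pole along it. So $\ell$ is a linear form.

Let $e\in E$, and let $v\perp e$ be generic. Then
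$$\ell(e)=\frac1{|G|}\sum_{g\in G}\lim_{\eps\to0}W(ge+\eps gv).$$
Collect the terms with the same $ge=e'$, and apply (\ref{E:W}) at $e'$. The vectors $a_i(0)$ are normals to the planes of $P^{-1}(0)$ through $e'$. The reflection in the $i$-th plane permutes these terms by left multiplication. Hence the mean of $a_i'(0)\cdot gv\,/\,a_i(0)\cdot gv$ over them is
$$\frac{a_i'(0)\cdot a_i(0)}{|a_i(0)|^2}=(\log|a_i|)'(0).$$
So $\ell(e)$ is the mean of $\Lambda$ over the orbit of $e$. By Proposition \ref{P:key}, $\ell\ge(m-d)/R$ on $E$. Now (\ref{E:hull}) gives $m=d$, that is, $Q=P$.

Finally, each $\varphi_\lambda$ is odd with respect to any plane on which it vanishes. So $S_f$ is invariant under the reflections in its planes. \qed

\subsection{Proof of Theorem \ref{T:immersed}}

The limit directions of $S$ at $c$ lie in the tangent planes of the finitely many $C^1$ surfaces. Apply Lemma \ref{L:directions} and Theorem \ref{T:main}. \qed

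\subsection{Proof of Theorem \ref{T:curves}}

The following computation is close to the one made for lines in \cite{A}.

(1) Suppose that only finitely many of the curves pass through $c=0$. Then $0$ has finitely many preimages in the compact set. Consider one of them, say $t=\sigma=0$, for a map $u$. Take the $z$-axis along $\partial_\sigma u(0,0)$, and use $z$ as the parameter on the curves. Then $u=(\chi(t,z),z)$ with $\partial_z\chi(0,0)=0$ and $\chi(t,0)\not\equiv0$. Hence, for some $k\ge1$ and $v\ne0$,
$$u=(t^kv,z)+o(|t|^k+|z|).$$
The limit directions coming from this preimage lie in one plane. By Lemma \ref{L:directions} and Theorem \ref{T:main}, $S$ is a plane, contrary to the assumption.

(2) The lines on the complex projective closure of $S$ form an infinite closed algebraic subset of the Grassmannian. It contains a compact algebraic curve, and the lines of this curve cover the surface, which is irreducible. Suppose that only finitely many of them pass through $0$. Parametrize the branches of the curve at these lines, and repeat the computation of (1) with complex $t,z$. Again the limit directions lie in finitely many planes, which is impossible. So infinitely many complex lines through $0$ lie in $\{Q=0\}$, and hence in $\{P=0\}$. Then $Q$ and $P$ have a common factor. As $Q$ is irreducible, $Q=P$. \qed

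\section{General tangent cones. Proof of Theorems \ref{T:support} and \ref{T:curved}}\label{S:curved}

\subsection{Opposite contact points}

Let $Q=Q_f$ and $\pm e\in E$. Replacing $e$ by $-e$ reverses $z$ in (\ref{E:Lambda}), so $\Lambda(-e)=-\Lambda(e)$. By Proposition \ref{P:key}, $m=d$. This proves Theorem \ref{T:support}(2). \qed

\subsection{Totally disconnected contact sets}

Let $E$ be totally disconnected and $Q=Q_f$. By Theorem \ref{T:main} it suffices to show that $P$ has no irreducible factor $g$ of degree greater than one. Suppose it has one, and let $\Sigma$ be the curve $g=0$ on the unit sphere.

The functions $(\rho(\eps X)-R)/\eps$ converge to the support function $h_E$ of $E$, so $(g,h_E)$ is admissible. By Lemma \ref{L:flow}:
\begin{itemize}
\item[$(*)$] for every unit vector $\theta\notin\Sigma$ there is a point $\omega\in E$, nearest to $\theta$, such that $g(\theta+t\omega)$ has only negative zeros.
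\end{itemize}
In particular, the geodesic from $\theta$ to $\omega$ can meet $\Sigma$ only at $\omega$.

Let $\omega_0\in E$ and let $\xi\perp\omega_0$ be a unit vector. Take a small subset $E'\ni\omega_0$ which is open and closed in $E$, and a point $\omega\in E'$ nearest to $\xi$. If $\theta$ lies on the geodesic from $\omega$ to $\xi$ and is close to $\omega$, then $\omega$ is its only nearest point in $E$. We can take $\theta\notin\Sigma$, since $g$ has no linear factor. By $(*)$, the restriction of $g$ to the plane spanned by $\omega$ and $\xi$ splits into real linear factors. Shrinking $E'$, we obtain the same for every plane through $\omega_0$. Hence, if $g(\omega_0)\neq0$, then $g$ is hyperbolic with respect to $\omega_0$. By G\aa rding's theorem \cite{G}, the component of $\{g\ne0\}$ containing $\omega_0$ is then convex.

Consequently, if $\theta$ lies in a nonconvex component, then the point $\omega$ in $(*)$ belongs to $\Sigma$. An arc of $\Sigma$ with nonzero geodesic curvature has a nonconvex component on its outer side. So $E\cap\Sigma\ne\emptyset$.

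If $E$ contains a regular point of $\Sigma$, then near it there is an open arc $I\subset\Sigma\setminus E$ with a regular endpoint $\omega\in E$. Otherwise $E\cap\Sigma$ is finite, and we take any arc $I\subset\Sigma\setminus E$ issuing from one of its points $\omega$. Shorten $I$ so that its curvature does not vanish. Choose a point of $I$ close to $\omega$, and move it very slightly to the outer side, to a point $\theta$. In both cases $\omega$ is the only point of $E\cap\Sigma$ nearest to $\theta$, so it is the point given by $(*)$. But the geodesic from $\theta$ to $\omega$ crosses $I$, because the chords of $I$ lie on its inner side. This contradiction proves Theorem \ref{T:support}(1). \qed

\subsection{Proof of Theorem \ref{T:curved}}

(1) If $P$ divides $P_1$, then $W$ is a linear form, and the right side of (\ref{E:W}) does not depend on $v$. The vectors $a_i(0)$ are pairwise independent, so each $a_i'(0)$ is a multiple of $a_i(0)$. Hence $W=\Lambda\ge(m-d)/R$ on $E$, and $m=d$ by (\ref{E:hull}).

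(2) Write $\varphi_\lambda=Q\sum_jv_j$, with $v_j(X,\lambda)$ homogeneous of degree $j$ in $X$. The Helmholtz equation expresses $\Delta(Pv_j)$ linearly through $v_0,\dots,v_{j-1}$, with coefficients polynomial in $\lambda$. By assumption, the map $v\mapsto\Delta(Pv)$ is injective in all degrees but one, where it has a one-dimensional kernel. So all coefficients of all $v_j$ are polynomial multiples of one of them, $w(\lambda)\not\equiv0$. Conversely, $w$ is a finite linear combination of Taylor coefficients of $\varphi_\lambda$ at $0$.

The function $\varphi_\lambda(X)$ is the mean of $e^{i\lambda X\cdot\omega}\widehat f(\lambda\omega)$ over the unit sphere. Therefore
\begin{equation}\label{E:moments}
\lambda^{|\alpha|}\int_{|\omega|=1}\omega^\alpha\,\widehat f(\lambda\omega)\,d\omega=\pi_\alpha(\lambda)\,w(\lambda)
\end{equation}
for all $\alpha$, with polynomials $\pi_\alpha$. Moreover, $w$ is the Fourier transform of an even function in $C_c^\infty(\R)$. Let $[-b,b]$ be the convex hull of its support.

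By (\ref{E:moments}), the integrals of $f$ over all planes at distance greater than $b$ from $0$ vanish. By the support theorem for the Radon transform \cite{He}, $R\le b$.

Also by (\ref{E:moments}), every zero $\lambda\ne0$ of $w$ is a zero, of at least the same order, of $\lambda\mapsto\widehat f(\lambda\omega)$ for each $\omega$. By Titchmarsh's theorem \cite{T}, if the support of a function spans an interval of length $L$, then its Fourier transform has $(L/\pi+o(1))r$ zeros in $|\lambda|\le r$. Choosing $\omega$ with $\widehat f(\lambda\omega)\not\equiv0$, we see that the diameter of $\supp f$ is at least $2b\ge2R$. So $E$ contains two opposite points, and $m=d$ as in the proof of Theorem \ref{T:support}(2). \qed

\section{Concluding remarks}\label{S:concl}

\begin{itemize}
\item Conjecture \ref{C:AQ} is not proved here in full. By our results, a counterexample would have a non-ruled irreducible component which is not a cone with vertex $c$, and whose tangent cone at $c$ is curved and is nodal for two independent harmonic polynomials. Its contact set would contain a nondegenerate continuum, but no pair of opposite points. The dimension of the space of harmonic polynomials vanishing on a curved cone is a delicate matter; see \cite{BR}, \cite{MW}.
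\item Proposition \ref{P:key} holds for every tangent cone. What is missing in the curved case is a substitute for the averaging over $G$, which would turn the positivity of $\Lambda$ on $E$ into the positivity of a linear function.
\item The method of Section \ref{S:real} does not depend on the dimension. Sections \ref{S:structure} and \ref{S:lines} rely on the structure of harmonic polynomials in two variables.
\end{itemize}

\end{document}
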